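\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corr}{Corollary}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Infinite-Dimensional Limit of Intrinsic Landmark Models]{The Infinite-Dimensional Limit of the Intrinsic Stochastic Models on Landmark Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit of three canonical random evolutions on the Riemannian manifold of $n$ landmarks, for a Sobolev kernel, when the landmarks fill a curve, a surface or a domain. The Brownian motion, the geodesic with Gaussian initial velocity and the stochastic Riemannian spline move on the time scales $n^{-1}$, $n^{-1/2}$ and $n^{-1/3}$, and on these scales they become deterministic. The Brownian motion converges to an explicit flow of aggregation type. The second-order models converge to the geodesic equation forced by an explicit elastic stress. In particular, outside a discrete set of kernel widths, none of the three converges in its own time scale. The main tool is a law of large numbers for the frequencies carried by the tangent space of the landmark manifold.
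\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Statistical studies in computational anatomy and in evolutionary biology need random models for the change of a shape. In the framework of \emph{large deformation by diffeomorphisms} \cite{You}, a Hilbert space $V$ of vector fields on $\R^d$ induces a Riemannian metric on each space of shapes. Computations are usually done on the manifold $M_n$ of $n$ landmarks \cite{JM,MMM}. The number $n$ is chosen by the user, so it is important to know what a model on $M_n$ describes when $n$ is large.

The answer is known when the noise is prescribed independently of the geometry of $M_n$. Kunita flows \cite{Kun,SYB} and transport noise \cite{AHS} are defined on the ambient space. The stochastic shape splines of Trouv\'e and Vialard \cite{TV} add a Euclidean white noise to the momentum, as does the Langevin model of \cite{MS}. Vialard \cite{Via} proved that the stochastic shape splines converge to a random evolution of shapes if the total energy of the noise is kept constant.

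The metric also defines its own random models. The first is the Riemannian Brownian motion, used for inference in \cite{SAKJ}. Its existence for all time was proved for two landmarks in \cite{HHS}, and recently for any number of landmarks by Habermann and Sommer \cite{HS}; see also \cite{HNS}. The second is geodesic shooting with a standard Gaussian velocity, the isotropic case of the tangent space models of \cite{VMYT}. The third is the second-order equation
\begin{equation}\label{cov}
\nabla_{\dot q}\dot q=-\gamma\dot q+\ve\dot B ,
\end{equation}
where $\dot B$ is white for the Riemannian metric \cite{Jor}. For $\gamma=0$ it is the stochastic counterpart of the Riemannian splines of \cite{NHP}. The results on these models concern a fixed $n$. Sommer, Yang and Baker \cite{SYB} ask that a shape process be recoverable from its discretizations, and they point out that the Brownian motion changes when landmarks are added. To our knowledge, the two following questions were open:
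\begin{itemize}
\item do the intrinsic models converge to a random evolution of shapes?
\item if they do not, what do they describe when $n$ is large?
\end{itemize}

We answer both for $V=H^{\nu+d/2}$, whose kernel $k$ is the Mat\'ern kernel of smoothness $\nu$. Let the landmarks be sampled from a density $\mu$ on a submanifold $S$ of dimension $m$, or regularly spaced on a closed curve. For $\nu>1$, the Brownian motion observed at time $t/n$ converges to the deterministic flow
\begin{equation}\label{intro}
\partial_t\phi_t(y)=\frac12\int_S\Big(I-\frac{d\nu}{m}P_{\phi_t}(x)\Big)\nabla k\big(\phi_t(x)-\phi_t(y)\big)\,\mu(dx),
\end{equation}
where $P_{\phi_t}(x)$ is the projection on the tangent plane of $\phi_t(S)$ at $\phi_t(x)$ (Theorem \ref{thBM}). For example, a Brownian circle shrinks to a small neighbourhood of its centre in a time of order $1/n$.

For $\nu>2$, we treat equation \eqref{cov} and the random geodesics together, at constant total energy as in \cite{Via}. The limit is again deterministic, but it is not a geodesic. The energy of the noise is stored at small scales, and it acts on the shape as an elastic material with energy density
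\begin{equation}\label{W}
W(F,T)=\frac12\,|F^{-1}|^2\int_{\Sp(T)}|Fe|^{2\nu}\,de
\end{equation}
(Theorem \ref{th2}). Here $F$ is the deformation gradient, $T$ is the tangent plane and $de$ is the uniform probability on its unit sphere. These limits answer the first question in the negative (Theorem \ref{thno}). For the Brownian motion of a solid shape, no other way of placing the landmarks restores convergence.

The difficulty is that the intrinsic noise involves the inverse of the kernel matrix, which depends on the finest details of the configuration. We never estimate this inverse. We show instead that the orthogonal projector on the tangent space of $M_n$ has a limit distribution in position and frequency, which is stable under all $C^1$ small deformations. The proof compares the projector with its analogue for the landmarks of a small ball. It is in the spirit of Landau's trace argument for sampling sets \cite{Lan} and of the screening effect in kriging \cite{Ste}. For the second-order model we also use the defect measures of Tartar and G\'erard \cite{Tar,Ger}, and the relative energy method \cite{Daf}. The closest precedent for this part is the work of Tahraoui and Vialard \cite{TaV}, where a defect measure appears in the relaxation of deterministic splines on the diffeomorphisms of an interval.

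\vspace{0.2cm}
\noindent
Section \ref{sdet} recalls the deterministic setting and Section \ref{smod} introduces the stochastic models. The distribution of the frequencies is computed in Section \ref{sfreq}. Sections \ref{sBM} and \ref{s2} prove the two limit theorems, and Section \ref{sapp} applies them to the question of convergence. Section \ref{sconc} lists what remains open. One Fourier estimate is proved in the Appendix.

\section{Overview of the deterministic case}\label{sdet}

\subsection{The landmark manifold}
Throughout, $d\ge1$, $\nu>1$ and $s=\nu+d/2$. We write $\la\omega\ra=(1+|\omega|^2)^{1/2}$ and $\Lambda=(1-\Delta)^{1/2}$. Norms and scalar products without subscript are those of $L^2(\R^d)$. For matrices, $A:B=\tr(A^TB)$ and $|A|^2=A:A$.

The space $V=H^s(\R^d,\R^d)$ has the norm $\|u\|_V=\|\Lambda^su\|$. It embeds in $C^{1,\alpha}_b$ for some $\alpha>0$, and in $C^2_b$ if $\nu>2$. By a \emph{flow} we mean the family of diffeomorphisms $\phi_t$, with $\phi_0=\id$, generated by a field in $L^\infty_{loc}(\R_+,V)$. The kernel of $V$ is $k=\Lambda^{-2s}\delta_0$. It satisfies $\nabla k(x)=-h(|x|)x$, where
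\begin{equation}\label{h}
h(r)=c_{d,\nu}\int_0^\infty e^{-t-r^2/4t}\,t^{\nu-2}\,dt
\end{equation}
is positive, decreasing and finite at $0$. We fix the width of the kernel, since changing it amounts to dilating the shape.

The manifold $M_n$ consists of the $n$-tuples $q$ of distinct points of $\R^d$. Its cometric is $K\otimes I$, where $K_{ij}=k(q_i-q_j)$. Let $G=\Lambda^{-s}\delta_0$. The functions $G(\cdot-q_i)$ belong to $H^1$ and have Gram matrix $K$ in $L^2$. We denote by $\Pi(q)$ the orthogonal projector of $L^2(\R^d)$ on their span.

A momentum $p\in(\R^d)^n$ defines the field $u=\sum_ik(\cdot-q_i)p_i\in H^{s+1}$, and the Hamiltonian is $\frac12\|u\|_V^2$. The geodesic equations are $\dot q_i=u(q_i)$ and $\dot p_i=-Du(q_i)^Tp_i$. In terms of $g=\Lambda^su$ they give the EPDiff equation $\dot g=-\mc N(u)$, where
\begin{equation}\label{N}
\mc N(u)=\Lambda^{-s}\Big(\sum_j\partial_j(u^j\Lambda^sg)+Du^T\Lambda^sg\Big).
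\end{equation}
For a smooth field $\xi$ we have $-\la\mc N(u),\Lambda^s\xi\ra=\mc C(\xi;u,u)$, where $\mc C(\xi;\cdot,\cdot)$ is the symmetric bilinear form defined by
\[
\mc C(\xi;u,u)=\la u,D\xi\,u-Du\,\xi\ra_V .
\]
Note that $\mc C(u;u,u)=0$.

\subsection{Operators of order zero}
Functions on $\Sp^{d-1}$ are extended to $\R^d\setminus\{0\}$ by homogeneity of degree $0$, and $a(D)$ is the Fourier multiplier by $a$.

\begin{defi}
The class $\Psi$ consists of the operators on scalar or vector valued $L^2$ of the form
\[
A=\sum_j\chi_j(x)a_j(D)Q_j+\text{(compact operator)}.
\]
The sum is finite, $\chi_j\in C_c(\R^d)$, the $a_j\in C(\Sp^{d-1})$ are even, and the $Q_j$ are constant matrices. The symbol of $A$ is $\sa=\sum_j\chi_ja_jQ_j$.
\end{defi}

We use the following classical facts \cite{Tar,Ger}. The commutators $[\chi,a(D)]$ are compact, and so are the pseudodifferential operators of order $-1$ whose symbol decays rapidly in $x$. If $g^n\rightharpoonup g$ in $L^2$, there are a subsequence and a measure $\Gamma$ on $\R^d\times\Sp^{d-1}$, with values in nonnegative matrices, such that
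\begin{equation}\label{Hm}
\la Ag^n,g^n\ra\to\la Ag,g\ra+\Gamma(\sa),\qquad \Gamma(\sa)=\int\tr(\sa\,d\Gamma),
\end{equation}
for all $A\in\Psi$. Moreover $\|g\|^2+\Gamma(I)\le\liminf\|g^n\|^2$. We only test this \emph{defect measure} against real, symmetric and even symbols, so we replace it by its real and even part.

\begin{lm}\label{lmA}
For $\xi\in V$, there is a self-adjoint operator $A_\xi$ on $L^2$, with $\|A_\xi\|\le C\|\xi\|_V$, such that $2\la f,\xi\cdot\nabla f\ra_{H^s}=\la A_\xi\Lambda^sf,\Lambda^sf\ra$ for $f\in H^{s+1}$. Moreover,
\[
|\mc C(\xi;u,u)|\le C\|\xi\|_{H^{s+1}}\|u\|_V^2 .
\]
If $\xi\in C_c^\infty$, then $A_\xi\in\Psi$ has symbol $2s\,\omega\cdot D\xi\,\omega-\dv\xi$, and $\mc C(\xi;u,u)=\la C_\xi g,g\ra$ for an operator $C_\xi\in\Psi$ with symbol
\begin{equation}\label{cxi}
\mathsf c_\xi=\tfrac12(D\xi+D\xi^T)+\big(\tfrac12\dv\xi-s\,\omega\cdot D\xi\,\omega\big)I .
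\end{equation}
\end{lm}

\begin{proof}
Let $X=[\Lambda^s,\xi]\cdot\nabla\Lambda^{-s}$ and $A_\xi=X+X^*-\dv\xi$. The Kato--Ponce inequality \cite{KP},
\[
\|[\Lambda^s,v]w\|\le C\big(\|\nabla v\|_\infty\|w\|_{H^{s-1}}+\|v\|_{H^s}\|w\|_\infty\big),
\]
gives $\|X\|\le C\|\xi\|_V$. The identity follows by integration by parts. The operator $C_\xi$ is the symmetric part of $\Lambda^sD\xi\,\Lambda^{-s}$, minus $A_\xi/2$. It is bounded because $H^s$ is an algebra. Finally, the principal symbol of $X$ is $s\,\omega\cdot D\xi\,\omega/|\omega|^2$.
\end{proof}

\section{The stochastic models for landmarks}\label{smod}

\subsection{The Brownian motion}
The Riemannian volume of $M_n$ is $(\det K)^{-d/2}dq$. Hence half the Laplace--Beltrami operator is
\[
\frac12\sum_{i,j}K_{ij}\nabla_i\cdot\nabla_j+\sum_j\Big(\frac12\sum_i\nabla k(q_i-q_j)-\frac d4\sum_iK_{ij}\nabla_i\log\det K\Big)\cdot\nabla_j .
\]
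By the reproducing property, the drift of $q_j$ is the value at $q_j$ of the field $b(q)\in V$ defined by
\[
\la b(q),\xi\ra_V=\frac12\sum_i\dv\xi(q_i)-\frac d4\tr(K^{-1}\dot K),
\]
where $\dot K$ is the derivative of $K$ when the landmarks move along $\xi$. For $c\in\R^n$ and $f=\sum_i c_ik(\cdot-q_i)$, we have $c^TKc=\|\Lambda^sf\|^2$ and
\[
c^T\dot Kc=2\sum_ic_i\,\xi(q_i)\cdot\nabla f(q_i)=\la A_\xi\Lambda^sf,\Lambda^sf\ra .
\]
Therefore
\begin{equation}\label{drift}
\la b(q),\xi\ra_V=\frac12\sum_i\dv\xi(q_i)-\frac d4\tr\big(A_\xi\Pi(q)\big),\qquad\|b(q)\|_V\le Cn ,
\end{equation}
with a constant that does not depend on $q$ or $n$.

The first assertion below is a case of \cite{HS}. We need the uniform estimate that comes with this proof.

\begin{prop}\label{prflow}
Let $x^n\in M_n$ be configurations contained in a closed ball $\Omega$, and let $q^n$ be the Brownian motion started at $x^n$. Then $q^n$ is defined for all time. Let $\psi^n$ be the flow of $\beta^n_t=b(q^n(t/n))/n$. There are random diffeomorphisms $\phi^n_t$ such that $q^n_i(t/n)=\phi^n_t(x^n_i)$ and, for every $t_*>0$,
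\[
\sup_{t\le t_*}\|\phi^n_t-\psi^n_t\|_{C^1(\Omega)}\to0\quad\text{in probability.}
\]
\end{prop}

\begin{proof}
Let $(\xi_j)$ be an orthonormal basis of $V$, so that $\sum_j\xi_j(x)\otimes\xi_j(y)=k(x-y)I$. With independent real Brownian motions $B^j$, we can realize $q^n$ so that, up to explosion, each $q^n_i(t/n)$ solves the It\^o equation
\begin{equation}\label{sde}
dy_t=\beta^n_t(y_t)\,dt+n^{-1/2}\sum_j\xi_j(y_t)\,dB^j_t .
\end{equation}
Set $\beta^n=0$ after explosion. By \eqref{drift}, $\beta^n_t$ is bounded in $C^{1,\alpha}_b$ by a deterministic constant. The map $x\mapsto(\xi_j(x))_j\in\ell^2$ is also in $C^{1,\alpha}_b$. Under these conditions the solutions of \eqref{sde} form a stochastic flow $\phi^n_t$ of $C^1$ diffeomorphisms \cite[Theorem 4.6.5]{Kun}. The landmarks follow this flow, so they neither collide nor escape.

For $p\ge2$, the Burkholder--Davis--Gundy and Gronwall inequalities give, uniformly in $n$, $x$ and $y$,
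\begin{gather*}
\E\sup_{t\le t_*}|D\phi^n_t(x)|^p\le C,\qquad
\E\sup_{t\le t_*}|D\phi^n_t(x)-D\phi^n_t(y)|^p\le C|x-y|^{\alpha p},\\
\E\sup_{t\le t_*}|\phi^n_t(x)-\psi^n_t(x)|^p\le Cn^{-p/2}.
\end{gather*}
By Kolmogorov's criterion, $\sup_t\|\phi_t^n\|_{C^{1,\alpha/2}(\Omega)}$ is bounded in probability. The same norm of $\psi^n$ is bounded, and $\sup_t\|\phi^n_t-\psi^n_t\|_{L^p(\Omega)}\to0$ in probability. We conclude by interpolation.
\end{proof}

We will combine this with a standard compactness property. Since $\beta^n$ is bounded in $L^\infty([0,t_*],V)$, the flows $\psi^n$ are bounded in $\mathrm{Lip}([0,t_*],C^{1,\alpha}(\Omega))$. So, for a fixed outcome, every subsequence has a further subsequence such that
\begin{equation}\label{comp}
\beta^n\rightharpoonup\beta\ \text{ in }L^2([0,t_*],V),\qquad\psi^n\to\phi\ \text{ in }C([0,t_*],C^1(\Omega)),
\end{equation}
where $\phi$ is the flow of $\beta$.

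\subsection{The second-order model}
Let $\gamma,\sigma,\tau\ge0$, and let $p_0$ be a continuous $\R^d$-valued function on the shape. We consider
\begin{equation}\label{M2}
\begin{cases}
dq_i=u(q_i)\,dt,\\
dp_i=-Du(q_i)^Tp_i\,dt-\gamma p_i\,dt+\dfrac{\sigma}{\sqrt n}\displaystyle\sum_j(K^{-1/2})_{ij}\,dB^j,\\
q_i(0)=x_i,\qquad p_i(0)=\dfrac1np_0(x_i)+\dfrac{\tau}{\sqrt n}\displaystyle\sum_j(K^{-1/2})_{ij}Z^j .
\end{cases}
\end{equation}
The $B^j$ are now standard Brownian motions in $\R^d$, the $Z^j$ are standard Gaussian vectors, and all are independent. This is \eqref{cov} with $\ve=\sigma/\sqrt n$. The case $\gamma=\sigma=0$ gives random geodesics.

The functions $e_j=\sum_iG(\cdot-q_i)(K^{-1/2})_{ij}$ form an orthonormal basis of the range of $\Pi(q)$, and
\[
dg=-(\mc N(u)+\gamma g)\,dt+\sigma n^{-1/2}\sum_je_j\,dB^j .
\]
For $\xi\in C_c^\infty$ and a bounded self-adjoint operator $A$, It\^o's formula gives
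\begin{align}
d\la u,\xi\ra_V&=\big(\mc C(\xi;u,u)-\gamma\la u,\xi\ra_V\big)dt+d\mc M^\xi,\label{I1}\\
d\la Ag,g\ra&=\Big(-2\la\mc N(u)+\gamma g,Ag\ra+\frac{\sigma^2}{n}\tr\big(A\,(\Pi(q)\otimes I)\big)\Big)dt+d\mc M^A.\label{I2}
\end{align}
The brackets of these local martingales grow at most at the rates $\sigma^2\|\xi\|_V^2/n$ and $4\sigma^2\|Ag\|^2/n$.

For $A=I$, the drift in \eqref{I2} is $-2\gamma\|g\|^2+\sigma^2d$. So, as in \cite{Via}, the energy is almost surely bounded on bounded time intervals. The landmarks then stay in a compact subset of $M_n$, where $K^{-1}$ is bounded, and the solution is defined for all time.

\subsection{Toward the infinite-dimensional limit}
In \eqref{drift} and \eqref{I2}, the inverse of $K$ appears only through traces $\tr(A\Pi(q))$. We will compute their limits under one of two hypotheses. Let $S$ be a compact $C^1$ submanifold of $\R^d$ of dimension $m\in\{1,\dots,d\}$, possibly with boundary. It lies in a closed ball $\Omega$.
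\begin{description}
\item[H1] The points $x_1,x_2,\dots$ are independent, with a common law $\mu$ that is absolutely continuous for the Hausdorff measure $\mc H^m$ on $S$.
\item[H2] We have $m=1$ and $x_i=X(i/n)$, where $X:\R/\mathbb Z\to S$ is a $C^1$ diffeomorphism, and $\mu$ is the image of the Lebesgue measure by $X$.
\end{description}
We write $x^n=(x_1,\dots,x_n)$. Under \textbf{H1}, the sample is independent of the noise, and our statements hold conditionally on almost every sample.

\section{The distribution of the frequencies}\label{sfreq}

\subsection{The limit measure}
For an $m$-plane $T$, define the probability $\kappa_T$ on $\Sp^{d-1}$ by
\[
\kappa_T(a)=\frac1{c_0}\int_{\Sp(T)}\int_{T^\perp}\frac{a(e+\eta)}{|e+\eta|^{2s}}\,d\eta\,de,\qquad c_0=\int_{T^\perp}\la\eta\ra^{-2s}d\eta .
\]
For $m=d$ this is the uniform probability. For a $C^1$ diffeomorphism $\phi$, set
\[
\Theta_\phi(\sa)=\int_S\kappa_{D\phi(x)T_xS}\big(\sa(\phi(x),\cdot)\big)\,\mu(dx).
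\]

\begin{lm}\label{lmk}
If $\det F>0$, then
\begin{equation}\label{kF}
\int\frac{\kappa_T(d\omega)}{|F^{-T}\omega|^{2s}\det F}=\int_{\Sp(T)}|Fe|^{2\nu}\,de .
\end{equation}
In particular, if $P_T$ is the orthogonal projection on $T$, then for every matrix $Q$,
\begin{equation}\label{k2}
\int(2s\,\omega\cdot Q\omega-\tr Q)\,\kappa_T(d\omega)=\frac{2\nu}{m}P_T:Q .
\end{equation}
\end{lm}

\begin{proof}
Let $F_T:T\to FT$ be the restriction of $F$, and $|\det F_T|$ its Jacobian. The left-hand side of \eqref{kF} is
\[
\frac{1}{c_0\det F}\iint|F^{-T}(e+\eta)|^{-2s}d\eta\,de .
\]
The map $F^{-T}$ sends $T^\perp$ onto $(FT)^\perp$ with Jacobian $|\det F_T|/\det F$. The component of $F^{-T}(e+\eta)$ along $FT$ is $F_T^{-T}e$. Integrating in $\eta$, we get
\[
|\det F_T|^{-1}\int|F_T^{-T}e|^{-2\nu-m}de .
\]
The change of variable $e'=F_T^{-T}e/|F_T^{-T}e|$ has Jacobian $|\det F_T|^{-1}|F_T^{-T}e|^{-m}$, and turns this into $\int|F_T^Te'|^{2\nu}de'$. Since $F_T$ and its transpose have the same singular values, \eqref{kF} follows. Differentiation at $F=I$ gives \eqref{k2}.
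\end{proof}

\subsection{A local estimate}
Let $a$ be an even function on $\Sp^{d-1}$ with $0\le a\le1$. For a configuration $y$ of $N$ points and an orthonormal basis $(e_j)$ of the range of $\Pi(y)$, set
\[
\rho^a_y=\sum_j|a(D)e_j|^2,\qquad\Phi(y)=\int\rho^a_y=\tr\big(a(D)^2\Pi(y)\big)\in[0,N].
\]
Then $\int\chi\rho_y^a=\tr(a(D)\chi a(D)\Pi(y))$, and $\Phi$ is continuous on each $M_N$. By completing an orthonormal basis, we see that \emph{$\rho^a_y$ increases pointwise when points are added to $y$}. This allows us to work in small balls.

\begin{lm}\label{lmloc}
Let $a$ be smooth and $\delta>0$. There is a constant $C_\delta$ such that, for every $N$ and every configuration $y$ of $N$ points in the closed unit ball:
\begin{enumerate}
\item for all $z\in\R^d$ and $0<\ell\le1$,
\[
\int_{B(z,(1+\delta)\ell)}\rho^a_{z+\ell y}\ge\Phi(y)-\delta N-C_\delta\,;
\]
\item if $y$ lies in an $m$-plane $T$ through $0$, and $dO$ is the Haar probability of the orthogonal group of $T$,
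\[
\int\Phi(Oy)\,dO\ge(\kappa_T(a^2)-\delta)N-C_\delta .
\]
\end{enumerate}
\end{lm}

\begin{proof}
Let $E$ be the space of real combinations $c$ of the Dirac masses at the points of $y$. Let $E_r$ be the subspace of those that annihilate the polynomials of degree less than $r$, where $r\ge s+1$. Its codimension is bounded in terms of $r$ and $d$. For $0\le\ell\le1$, set $J_\ell=(\ell^2-\Delta)^{-s/2}$.

We first show that there is a sequence $\ve_r\to0$, independent of $y$, such that
\begin{equation}\label{low}
\big\||\nabla|^{-s-1}c\big\|\le\ve_r\|J_1c\|\qquad(c\in E_r).
\end{equation}
Let $\zeta\in C_c^\infty(B(0,1+\delta))$ be equal to $1$ near the closed unit ball, and let $R\ge1$. The entire function $\hat c(\omega)=\la c,\zeta e^{-i\omega\cdot x}\ra$ is bounded by $C_R\|J_1c\|$ on the complex ball of radius $2R$. It vanishes to order $r$ at $0$. By the Schwarz lemma, $|\hat c(\omega)|\le C_R(|\omega|/2R)^r\|J_1c\|$ on that ball. Splitting the integral at $|\omega|=R$, we get
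\[
\int|\hat c|^2|\omega|^{-2s-2}d\omega\le(C_R'4^{-r}+CR^{-2})\|J_1c\|^2,
\]
which proves \eqref{low}.

Next, with a constant that depends only on $a$, $\delta$, $s$ and $d$,
\begin{equation}\label{err}
\|J_\ell c-J_1c\|+\|\mathbf 1_{|x|\ge1+\delta}\,a(D)J_1c\|\le C\big\||\nabla|^{-s-1}c\big\| .
\end{equation}
For the first term, use $|(\ell^2+t^2)^{-s/2}-(1+t^2)^{-s/2}|\le Ct^{-s-1}$. For the second, write $a(\omega)\la\omega\ra^{-s}=a_1+a_2$, where $a_1$ is a smooth symbol of order $-s$ and $a_2$ is bounded with compact support. The term with $a_2$ is controlled directly. Since $\zeta c=c$, we have $(1-\zeta)a_1(D)c=[a_1(D),\zeta]c$, and this commutator has order $-s-1$.

Let $0\le B\le A$ be quadratic forms on a space of finite dimension, with $A$ positive definite, and consider the trace of $B$ with respect to $A$. Restriction to a subspace of codimension $j$ lowers this trace by an amount between $0$ and $j$. By the min-max principle, changing both forms by at most $\ve A$, with $\ve\le1/2$, changes the trace by at most $4\ve$ times the dimension.

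By scaling, the left-hand side of (1) is the trace on $E$ of the form $\|\mathbf 1_{|x|<1+\delta}\,a(D)J_\ell c\|^2$ with respect to $\|J_\ell c\|^2$. The number $\Phi(y)$ is the trace of $\|a(D)J_1c\|^2$ with respect to $\|J_1c\|^2$. By \eqref{low} and \eqref{err}, the two pairs of forms differ on $E_r$ by at most $C\ve_r\|J_1c\|^2$. Taking $r$ large gives (1).

For (2), let the orthogonal group of $T$ act trivially on $T^\perp$, and set $a^\sharp=\int a^2\circ O\,dO$. The left-hand side is the trace on $E$ of $\la a^\sharp(D)J_1c,J_1c\ra$ with respect to $\|J_1c\|^2$. As above, up to an error $\delta N+C_\delta$, we may restrict to $E_r$ and replace $J_1$ by $J_0$. Now $\hat c(\omega)$ depends only on $P_T\omega$. Integrating first over $T^\perp$ gives
\[
\int a^\sharp|\hat c|^2|\omega|^{-2s}d\omega=\kappa_T(a^2)\int|\hat c|^2|\omega|^{-2s}d\omega .
\]
So the trace is $\kappa_T(a^2)\dim E_r$, and (2) follows.
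\end{proof}

\subsection{The law of large numbers}
The deformations in the next statement may depend on the sample in an arbitrary way.

\begin{prop}\label{prLLN}
Assume \textbf{H1} or \textbf{H2}. For almost every sample, the following holds. If $\phi^n$ and $\phi$ are $C^1$ diffeomorphisms with $\phi^n\to\phi$ in $C^1(\Omega)$, and if $A\in\Psi$ is scalar with symbol $\sa$, then
\[
\frac1n\tr\big(A\,\Pi(\phi^n(x^n))\big)\to\Theta_\phi(\sa).
\]
\end{prop}

\begin{proof}
Fix $\chi\in C_c$ and a smooth even function $a$, both with values in $[0,1]$. Fix also a small $\delta>0$ and a diffeomorphism $\phi$. We claim that $\phi$ has a neighbourhood $\mc U$ for the $C^1(\Omega)$ topology such that, almost surely,
\begin{equation}\label{claim}
\liminf_n\inf_{\phi'\in\mc U}\frac1n\int\chi\,\rho^a_{\phi'(x^n)}\ge\Theta_\phi(\chi a^2)-C\delta ,
\end{equation}
where $C$ depends only on $m$.

\emph{Reduction to small balls.} The hypotheses are preserved when we replace $S$, $\mu$ and the $x_i$ by their images under $\phi$. So it is enough to bound from below $\int\chi\rho^a_{\psi(x^n)}$, uniformly over the maps $\psi$ such that $\psi-\id$ is bounded by $\eta$ and $\eta$-Lipschitz on $S$. The number $\eta\le\delta$ will be chosen last. Write $\mu=f\mc H^m$. Let $\ell=Ln^{-1/m}$ for a large constant $L$, and let $v_m$ be the volume of the unit ball of $\R^m$.

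For $z\in S$, let $y(z)$ be the configuration of the points $(x_i-z)/\ell$ such that $|x_i-z|<(1-\delta)\ell$. The corresponding points $(\psi(x_i)-\psi(z))/\ell$ lie in the unit ball, at distance less than $\eta$ from those of $y(z)$. For a large integer $N_0$ and a configuration $y$ of $N$ points, define
\[
\Phi_\eta(y)=\mathbf 1_{N\le N_0}\Big(\inf_{y'\in M_N,\ |y_i'-y_i|<\eta}\Phi(y')-\delta N-C_\delta\Big)_+ .
\]
By monotonicity and Lemma \ref{lmloc}(1), for $\eta$ small and $n$ large,
\[
\int_{B(\psi(z),(1+\delta)\ell)}\chi\,\rho^a_{\psi(x^n)}\ge(\chi(z)-\delta)_+\,\Phi_\eta(y(z)).
\]
For a given $x\in\R^d$, the set of $z\in S$ such that this ball contains $x$ has diameter at most $2(1+\delta)\ell/(1-\eta)$. Small pieces of $S$ are almost isometric to subsets of $\R^m$. By the isodiametric inequality, this set has measure at most $(1+C\delta)v_m\ell^m$ for large $n$. Integrating in $z$, we obtain
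\[
\frac{1+C\delta}{n}\int\chi\,\rho^a_{\psi(x^n)}\ge Y_n:=\frac1{v_mL^m}\int_S(\chi(z)-\delta)_+\,\Phi_\eta(y(z))\,\mc H^m(dz).
\]
The variable $Y_n$ does not depend on $\psi$.

\emph{Random landmarks.} Assume \textbf{H1}. Moving one sample point changes $Y_n$ by $O(1/n)$. The bounded differences inequality \cite{McD} and the Borel--Cantelli lemma give $Y_n-\E Y_n\to0$ almost surely.

At each interior Lebesgue point $z$ of $f$, the configuration $y(z)$ converges in law to a Poisson process $y^\infty$ of intensity $L^mf(z)$ on the ball of radius $1-\delta$ of $T_zS$. Hence $\liminf_n\E\Phi_\eta(y(z))\ge\E\Phi_{2\eta}(y^\infty)$. As $\eta\to0$ and $N_0\to\infty$, the function $\Phi_{2\eta}$ increases to $(\Phi-\delta N-C_\delta)_+$, because $\Phi$ is continuous. The law of $y^\infty$ is invariant under the orthogonal group of $T_zS$. So Lemma \ref{lmloc}(2) gives
\[
\E(\Phi-\delta N-C_\delta)_+(y^\infty)\ge(\kappa_{T_zS}(a^2)-2\delta)\,v_m(1-\delta)^mL^mf(z)-2C_\delta .
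\]
Choose $L$ such that $C_\delta\mc H^m(S)\le\delta L^m$, then $N_0$ large and $\eta$ small. Fatou's lemma gives \eqref{claim}.

\emph{Regular landmarks.} Assume \textbf{H2}. Uniformly in $z$, the configuration $y(z)$ is asymptotic to an arithmetic progression of step $1/(Lf(z))$ on the line $T_zS$, with $N\ge2(1-\delta)Lf(z)-3$ points. For fixed $L$, these progressions stay in compact subsets of finitely many $M_N$, near which $\Phi$ is uniformly continuous. Since $a$ is even, $\Phi(-y)=\Phi(y)$, so Lemma \ref{lmloc}(2) holds without averaging. For $N_0$ large, $\eta$ small and $n$ large, we get
\[
\Phi_\eta(y(z))\ge(\kappa_{T_zS}(a^2)-2\delta)_+N-2C_\delta-1 .
\]
Taking $L$ large gives \eqref{claim} again.

\emph{Conclusion.} The map $\phi\mapsto\Theta_\phi(\chi a^2)$ is continuous and $C^1(\Omega)$ is separable. So countably many neighbourhoods $\mc U$ suffice. Let $\delta$ tend to $0$ along a sequence, and let $(\chi,a)$ run over a countable dense family. For almost every sample and all $\phi^n\to\phi$, we obtain
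\begin{equation}\label{linf}
\liminf_n\frac1n\int\chi\,\rho^a_{\phi^n(x^n)}\ge\Theta_\phi(\chi a^2).
\end{equation}
By uniform approximation and truncation, this holds for all continuous $\chi$ and all continuous even $a$ with values in $[0,1]$.

Apply \eqref{linf} to the pairs $(\chi,a)$, $(1-\chi,a)$ and $(1,\sqrt{1-a^2})$. For each $n$ the three quantities on the left add up to $1$, and so do the three right-hand sides. Hence each quantity converges to its lower bound. The operators $a(D)\chi a(D)$ span $\Psi$ modulo compact operators. A compact operator contributes $o(n)$ to the trace, by approximation with operators of finite rank. This ends the proof.
\end{proof}

For arbitrary configurations, only the distribution of the positions is determined.

\begin{prop}\label{prarb}
Let $q^n\in M_n$ have empirical measures that converge weakly to a probability $\mu$. For $\chi\in C_c$ and $a$ even and continuous,
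\[
\frac1n\tr(\chi\Pi(q^n))\to\int\chi\,d\mu,\qquad\limsup_n\frac1n\big|\tr(\chi a(D)\Pi(q^n))\big|\le\|a\|_\infty\int|\chi|\,d\mu .
\]
\end{prop}

\begin{proof}
Let $0\le\chi\le1$. Use Lemma \ref{lmloc}(1) with $a=1$, so that $\Phi(y)=N$, and with a fixed small $\ell$. If $N_z$ is the number of landmarks in $B(z,\ell)$, integration over $z\in\R^d$ gives
\[
|B(0,(1+\delta)\ell)|\int\chi\rho^1_{q^n}\ge\int(\chi(z)-\delta)_+\big((1-\delta)N_z-C_\delta\big)\,dz .
\]
Letting $n\to\infty$ and then $\delta,\ell\to0$, we get $\liminf\frac1n\int\chi\rho^1_{q^n}\ge\int\chi\,d\mu$. Since $\rho^1_{q^n}/n$ has mass $1$, the first limit follows.

For the second, write $\chi=\chi_1\chi_2$ with $\chi_1$, $\chi_2$ continuous and $|\chi_1|=|\chi_2|$. Replace $\chi a(D)$ by $\chi_1a(D)\chi_2$, which differs from it by a compact operator. Then apply the Cauchy--Schwarz inequality for Hilbert--Schmidt operators.
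\end{proof}

\section{The limit of the Brownian motion}\label{sBM}

Let $\theta=d\nu/m$, and let $P_\phi(x)$ be the orthogonal projection on $D\phi(x)T_xS$. Define $\mc B(\phi)\in V$ by
\begin{equation}\label{B}
\la\mc B(\phi),\xi\ra_V=\frac12\int_S(I-\theta P_\phi(x)):D\xi(\phi(x))\,\mu(dx).
\end{equation}
Equivalently, $\mc B(\phi)(y)=\frac12\int_S(I-\theta P_\phi(x))\nabla k(\phi(x)-y)\,\mu(dx)$. Equation \eqref{intro} says that $\phi$ is the flow of $\mc B(\phi_t)$.

\begin{theo}\label{thBM}
Let $\nu>1$ and assume \textbf{H1} or \textbf{H2}. There is a unique flow $(\phi_t)_{t\ge0}$ that solves \eqref{intro}. If $q^n$ is the Riemannian Brownian motion on $M_n$ started at $x^n$, then for every $t_*>0$,
\[
\sup_{t\le t_*}\max_{i\le n}\big|q^n_i(t/n)-\phi_t(x_i)\big|\to0\quad\text{in probability.}
\]
\end{theo}

\begin{proof}
We start with uniqueness. The function $\nabla^2k$ is bounded. So is $z\mapsto z_j\nabla^3k(z)$, because its Fourier transform is $O(\la\omega\ra^{2-2s})$, which is integrable. Hence
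\[
|\nabla^2k(z)-\nabla^2k(z')|\le C\frac{|z-z'|}{\min(|z|,|z'|)} .
\]
Let $\phi$ and $\phi'$ be two solutions on $[0,t_*]$. Being flows, they are uniformly bi-Lipschitz. Set $d_t=\|\phi_t-\phi_t'\|_{C^1(\Omega)}$. For $x\ne y$ in $\Omega$, let $z=\phi_t(x)-\phi_t(y)$ and $z'=\phi'_t(x)-\phi'_t(y)$. Then $|z-z'|\le d_t|x-y|$ and $\min(|z|,|z'|)\ge c|x-y|$. So $|\nabla^2k(z)-\nabla^2k(z')|\le Cd_t$. We also have $|P_{\phi_t}-P_{\phi'_t}|\le Cd_t$. Equation \eqref{intro} and its derivative in $y$ give $d_t\le C\int_0^td_r\,dr$. Thus $d_t=0$, and the ball $\Omega$ is arbitrarily large.

Now take any subsequence of the integers, and extract a further one along which the convergence of Proposition \ref{prflow} is almost sure. Fix an outcome, and consider a limit point $(\beta,\phi)$ as in \eqref{comp}. For every $t$, we have $\phi^n_t\to\phi_t$ in $C^1(\Omega)$. By \eqref{drift}, Proposition \ref{prLLN}, Lemma \ref{lmA} and \eqref{k2}, for $\xi\in C_c^\infty$,
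\[
\la\beta^n_t,\xi\ra_V\to\frac12\int\dv\xi(\phi_t)\,d\mu-\frac d4\,\frac{2\nu}m\int P_{\phi_t}:D\xi(\phi_t)\,d\mu=\la\mc B(\phi_t),\xi\ra_V .
\]
By dominated convergence, $\beta_t=\mc B(\phi_t)$ for almost every $t$. So $\phi$ solves \eqref{intro}, which proves existence. By uniqueness, all the limit points are the same. Hence $\phi^n\to\phi$ almost surely along the subsequence, and in probability along the whole sequence.
\end{proof}

\section{The limit of the second-order model}\label{s2}

In this section $\nu>2$.

\subsection{The limit equation}
Let $W$ be the energy \eqref{W}. Its stress $W'$ is the matrix defined by
\[
W'(F,T):Q=\frac{d}{d\ve}\Big|_{\ve=0}W((I+\ve Q)F,T).
\]
In particular, $W(I,T)=d/2$ and $W'(I,T)=\theta P_T-I$. The measure $\iota=\tau^2\delta_0+\sigma^2dr$ on $\R_+$ records when energy is injected. Given a flow $\phi$ and $x\in S$, set $F_{r,t}=D\phi_t(x)D\phi_r(x)^{-1}$ and $T_r=D\phi_r(x)T_xS$. Define the stress and the stored energy by
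\begin{align*}
\Sigma_t(x)&=\int_{[0,t]}e^{-2\gamma(t-r)}\,W'(F_{r,t},T_r)\,\iota(dr),\\
U_t&=\int_S\int_{[0,t]}e^{-2\gamma(t-r)}\,W(F_{r,t},T_r)\,\iota(dr)\,\mu(dx).
\end{align*}
The elastic force is the linear form $f_t(\xi)=-\int_S\Sigma_t(x):D\xi(\phi_t(x))\,\mu(dx)$. If $\phi$ is the flow of $u$, then
\begin{equation}\label{U}
\dot U=-2\gamma U+\sigma^2d/2-f_t(u_t),\qquad U_0=\tau^2d/2 .
\end{equation}
The limit equation, in which $\phi$ is the flow of $u$, is
\begin{equation}\label{lim2}
\begin{cases}
\dfrac{d}{dt}\la u,\xi\ra_V=\mc C(\xi;u,u)-\gamma\la u,\xi\ra_V+f_t(\xi)\qquad(\xi\in C_c^\infty),\\
u_0=k*(p_0\mu).
\end{cases}
\end{equation}
This is the EPDiff equation with friction, forced by the divergence of $\phi_{t*}(\Sigma_t\mu)$.

\begin{prop}\label{prex}
Equation \eqref{lim2} has a solution $\bar u\in C(\R_+,H^{s+1})\cap C^1(\R_+,V)$.

Let $u\in L^\infty([0,t_*],V)$ be a weakly continuous solution, and let $\mc E$ solve $\dot{\mc E}=-2\gamma\mc E+2f_t(u_t)$ with $\mc E_0=\|u_0\|_V^2$. If $\|u_t\|_V^2\le\mc E_t$ for all $t$, then $u=\bar u$. In particular, $\bar u$ is unique in its class.
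\end{prop}

\begin{proof}
We use first-order jet particles, as in \cite{JS}. The unknowns $(q,F,p,Y)$ are continuous functions on $S$, with initial values $(x,I,p_0,0)$. They define $u$ by
\[
\la u,\xi\ra_V=\int_S\big(p\cdot\xi(q)+Y:D\xi(q)\big)\,d\mu .
\]
They evolve according to
\begin{align*}
\dot q&=u(q),&\dot p&=-Du(q)^Tp-\big(Y:\partial_jDu(q)\big)_{j\le d}-\gamma p,\\
\dot F&=Du(q)F,&\dot Y&=YDu(q)^T-Du(q)^TY-\gamma Y-\Sigma_t ,
\end{align*}
where $\Sigma_t$ is computed with $F_r$ in place of $D\phi_r$. Since $\nu>2$, we have $k\in C^4_b$. So the right-hand side is locally Lipschitz for the supremum norm, as a function of the present state and of the past of $F$. Picard iteration gives a local solution.

The derivatives of $\delta_0$ of order at most $1$ are in $H^{1-s}$, and those of order $2$ are in $H^{-s}$. This gives the stated regularity of $u$. Differentiating the definition of $u$ gives \eqref{lim2}. Taking $\xi=u$ and using \eqref{U}, we see that $\frac12\|u\|_V^2+U$ grows at most linearly. Since $U\ge0$, the field $u$ is bounded in $C^2_b$ on bounded intervals. Then $q$, $F$, $F^{-1}$ and $\Sigma$ are bounded, and $(p,Y)$ solves a linear system with bounded coefficients. So the solution is global.

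For uniqueness, let $w=u-\bar u$ and
\[
\mc D=\mc E-2\la u,\bar u\ra_V+\|\bar u\|_V^2\ge\|w\|_V^2,\qquad \mc D_0=0 .
\]
Polarizing $\mc C(v;v,v)=0$ gives $\mc C(\xi;\bar u,\bar u)=-2\,\mc C(\bar u;\bar u,\xi)$. By Lemma \ref{lmA}, we can therefore test the equation of $\bar u$ against $u$, and the equation of $u$ against $\bar u$. This gives
\[
\dot{\mc D}=-2\gamma\mc D-2\,\mc C(\bar u;w,w)+2(f_t-\bar f_t)(w).
\]
Since $V\subset C^2_b$, we have
\[
\|f_t-\bar f_t\|_{V^*}\le C\sup_{r\le t}\|\phi_r-\bar\phi_r\|_{C^1}\le C\int_0^t\|w_r\|_V\,dr .
\]
Hence $\dot{\mc D}_t\le C\sup_{r\le t}\mc D_r$, and $\mc D=0$. Finally, any solution as regular as $\bar u$ satisfies $\|u\|_V^2=\mc E$.
\end{proof}

\subsection{Transport of the high frequencies}
At high frequency, the geodesic equation is a linear transport equation. For a vector field $v$, set
\[
\mc L_vg=\sum_j\partial_j(v^jg)+Dv^Tg+s\sum_{j,l}(\partial_jv^l)\,\partial_j\partial_l\Lambda^{-2}g .
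\]
The next lemma is proved in the Appendix.

\begin{lm}\label{lmR}
For $u\in H^{s+1}$, we have $\|\mc N(u)-\mc L_u\Lambda^su\|_{H^1}\le C\|u\|_V^2$.
\end{lm}

Let $\vartheta$ be a smooth radial function, equal to $0$ for $|\omega|\le1$ and to $1$ for $|\omega|\ge2$. Let $\chi\in C_c^\infty$, let $a$ be smooth, real and even, and let $Q$ be a real symmetric matrix. For $R\ge1$ set
\begin{equation}\label{AR}
a_R=a\,\vartheta(\cdot/R),\qquad A_R=a_R(D)\,\chi Q\,a_R(D).
\end{equation}
The symbol $\sa=\chi a^2Q$ of $A_R$ does not depend on $R$. On $|\omega|=1$, define
\[
\mc T_v\sa=v\cdot\nabla_x\sa-(Dv^T\omega)\cdot\nabla_\omega\sa-Dv\,\sa-\sa\,Dv^T+(2s\,\omega\cdot Dv\,\omega-\dv v)\,\sa .
\]

\begin{lm}\label{lmT}
For $u\in H^{s+1}$ and $g=\Lambda^su$, we have $|\la\mc N(u),A_Rg\ra|\le C\|u\|_V^3$, uniformly in $R$.

Let $u^n\in H^{s+1}$ be bounded in $V$ and converge to $u$ in $H^{s'}$ for some $s'>d/2+1$. If $g^n=\Lambda^su^n$ has defect measure $\Gamma$, then
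\[
\lim_{R\to\infty}\limsup_n\big|2\la\mc N(u^n),A_Rg^n\ra+\Gamma(\mc T_u\sa)\big|=0 .
\]
\end{lm}

\begin{proof}
Let $Z_R(v)=A_R\mc L_v+\mc L_v^*A_R$. By Lemma \ref{lmR},
\begin{equation}\label{Z}
2\la\mc N(u),A_Rg\ra=\la Z_R(u)g,g\ra+O(R^{-1}\|u\|_V^3).
\end{equation}
The operator $Z_R(v)$ differs from $[A_R,v\cdot\nabla]$ by an operator of norm at most $C\|Dv\|_\infty$. We have $|a_R(\omega)-a_R(\eta)|\,|\eta|\le C|\omega-\eta|$, uniformly in $R$. So Young's inequality bounds the norm of $[a_R(D),v\cdot\nabla]$ by $C\int|\zeta||\hat v(\zeta)|d\zeta$. Also $[\chi,v\cdot\nabla]=-v\cdot\nabla\chi$. Therefore, for every $s'>d/2+1$,
\begin{equation}\label{Zb}
\|Z_R(v)\|\le C\|v\|_{H^{s'}},
\end{equation}
uniformly in $R$. This proves the first assertion.

If $v\in C_c^\infty$, the symbolic calculus shows that $Z_R(v)$ is in $\Psi$, with symbol $-\mc T_v\sa$. So
\[
\la Z_R(v)g^n,g^n\ra\to\la Z_R(v)g,g\ra-\Gamma(\mc T_v\sa).
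\]
As $R\to\infty$, the operators $Z_R(v)$ are bounded and tend to $0$ on $H^1$, so $Z_R(v)g\to0$. We conclude with \eqref{Z} and \eqref{Zb}, by letting $v$ tend to $u$ in $H^{s'}$.
\end{proof}

\subsection{The convergence result}

\begin{theo}\label{th2}
Let $\nu>2$ and assume \textbf{H1} or \textbf{H2}. Let $(q^n,p^n)$ solve \eqref{M2}, with velocity field $u^n$. Let $\bar u$ be the solution of \eqref{lim2} and $\bar\phi$ its flow. For all $t_*>0$ and $s'<s$,
\[
\sup_{t\le t_*}\Big(\|u^n_t-\bar u_t\|_{H^{s'}}+\max_{i\le n}|q^n_i(t)-\bar\phi_t(x_i)|\Big)\to0\quad\text{in probability.}
\]
\end{theo}

\begin{proof}
We may assume $s'>d/2+2$. Fix a countable family of fields $\xi\in C_c^\infty$ that is dense in $V$. Fix also a countable family of operators $A_R$ as in \eqref{AR}, with $R$ running over the positive integers. We choose it so that the symbols span a dense subspace, for the $C^1$ norm, of the real symmetric even symbols with compact support. For instance, $a$ may run over the even polynomials with rational coefficients.

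\emph{Removing the randomness.} We have
\[
g^n_0=\frac1n\sum_iG(\cdot-x_i)p_0(x_i)+\tau n^{-1/2}\sum_je_jZ^j .
\]
The first sum converges in $L^2$ to $g_0=\Lambda^su_0$. A bounded linear or quadratic form in the second sum has variance $O(1/n)$. With Proposition \ref{prLLN}, we get in probability
\begin{gather*}
\la u^n_0,\xi\ra_V\to\la u_0,\xi\ra_V,\qquad\|g^n_0\|^2\to\|g_0\|^2+\tau^2d,\\
\la A_Rg^n_0,g^n_0\ra\to\la A_Rg_0,g_0\ra+\tau^2\Theta_{\id}(\tr\sa).
\end{gather*}
Since $\E\|g^n_t\|^2$ is bounded, Doob's inequality shows that $\mc M^\xi$, $\mc M^{A_R}$ and $\mc M^I$ tend to $0$ in probability, uniformly on $[0,t_*]$.

Every subsequence has a further subsequence along which all these limits are almost sure. We fix such an outcome. It is enough to show that $u^n$ is relatively compact in $C([0,t_*],H^{s'})$ and that $\bar u$ is its only limit point.

\emph{Compactness.} By \eqref{I2} with $A=I$, the energy $\|u^n_t\|_V^2$ converges uniformly to the solution $\mathsf e_t$ of
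\[
\dot{\mathsf e}=-2\gamma\mathsf e+\sigma^2d,\qquad\mathsf e_0=\|u_0\|_V^2+\tau^2d .
\]
So the landmarks stay in a fixed ball. The distributions $\Lambda^{2s}u^n_t$ are supported in this ball and bounded in $H^{-s}$. Hence the $u^n_t$ lie in a compact subset of $H^{s'}$. By \eqref{I1}, each $\la u^n_t,\xi\ra_V$ is Lipschitz in $t$, uniformly in $n$, up to an error that tends to $0$. This gives the compactness.

Let $u^n\to u$ in $C([0,t_*],H^{s'})$ along a subsequence. Then $u$ is bounded and weakly continuous in $V$, and continuous in $C^2_b$. The flows $\phi^n$ of $u^n$ converge in $C^1$ to the flow $\phi$ of $u$, and $q^n(t)=\phi^n_t(x^n)$.

By \eqref{I2} and Lemma \ref{lmT}, the functions $\la A_Rg^n_t,g^n_t\ra$ are also uniformly Lipschitz, up to vanishing errors. After a further extraction they all converge uniformly. These limits determine a defect measure. So, along a single subsequence, $g^n_t$ has a defect measure $\Gamma_t$ for every $t$, and $\Gamma_t$ is weakly continuous in $t$.

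\emph{Computing the defect measure.} In the integrated form of \eqref{I2} with $A=A_R$, let $n\to\infty$ and then $R\to\infty$. We use Lemma \ref{lmT}, Proposition \ref{prLLN}, dominated convergence, and the fact that $A_Rg_t\to0$. This gives
\begin{equation}\label{tr}
\Gamma_t(\sa)=\int_0^t\Gamma_r(\mc T_{u_r}\sa-2\gamma\sa)\,dr+\int_{[0,t]}\Theta_{\phi_r}(\tr\sa)\,\iota(dr).
\end{equation}
By density, \eqref{tr} holds for all real symmetric even $C^1$ symbols with compact support. It extends to symbols that are $C^1$ in $(r,x,\omega)$, with the additional term $\Gamma_r(\partial_r\sa_r)$ in the first integral.

Fix $t$ and $\sa$. Let $\phi_{r,t}=\phi_t\circ\phi_r^{-1}$ and $F=D\phi_{r,t}(x)$, and set
\[
\sa_r(x,\omega)=\frac{e^{-2\gamma(t-r)}\,|\omega|^{2s}}{|F^{-T}\omega|^{2s}\det F}\;F^{-1}\,\sa\big(\phi_{r,t}(x),F^{-T}\omega\big)\,F^{-T}.
\]
This symbol is $C^1$, because $u$ is continuous in $C^2_b$. Along the characteristics $\dot x=u_r(x)$, $\dot\omega=-Du_r^T\omega$, we have $\dot F=-F\,Du_r$, while $\phi_{r,t}(x)$ and $F^{-T}\omega$ are constant. It follows that $\partial_r\sa_r+\mc T_{u_r}\sa_r-2\gamma\sa_r=0$. Hence
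\begin{equation}\label{Gam}
\Gamma_t(\sa)=\int_{[0,t]}\Theta_{\phi_r}(\tr\sa_r)\,\iota(dr).
\end{equation}
In particular, $\Gamma_t$ is carried by $\phi_t(S)$.

For $|\omega|=1$, let
\[
\mathsf w(F,\omega)=\frac{|F^{-1}|^2}{2\,|F^{-T}\omega|^{2s}\det F}.
\]
By Lemma \ref{lmk}, its average for $\kappa_T$ is $W(F,T)$. If $\sa=I$, then $\tr\sa_r=2e^{-2\gamma(t-r)}\mathsf w(F,\omega)$. If $\sa$ is the symbol $\mathsf c_\xi$ of \eqref{cxi}, differentiating the three factors of $\mathsf w$ shows that
\[
\tr\sa_r=-e^{-2\gamma(t-r)}\frac{d}{d\ve}\Big|_{\ve=0}\mathsf w\big((I+\ve D\xi(\phi_{r,t}(x)))F,\omega\big).
\]
So \eqref{Gam} gives
\[
\Gamma_t(I)=2U_t,\qquad\Gamma_t(\mathsf c_\xi)=f_t(\xi).
\]

\emph{Identifying the limit.} By Lemma \ref{lmA} and \eqref{Hm}, we have $\mc C(\xi;u^n_t,u^n_t)\to\mc C(\xi;u_t,u_t)+f_t(\xi)$. We may take the family of fields $\xi$ to be dense in $H^{s+1}$ as well. Passing to the limit in \eqref{I1} then shows that $u$ solves \eqref{lim2}. Moreover,
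\[
\|u_t\|_V^2\le\mathsf e_t-\Gamma_t(I)=\mathsf e_t-2U_t .
\]
By \eqref{U}, the right-hand side is the function $\mc E$ of Proposition \ref{prex}. Hence $u=\bar u$.
\end{proof}

\section{Applications}\label{sapp}

\subsection{Non-convergence in the original time scale}

\begin{defi}
A sequence of processes $q^n$ on $M_n$ \emph{jumps at time zero} if there are times $t_n\to0$ such that no subsequence of
\[
\sup_{t\le t_n}\frac1n\sum_i|q^n_i(t)-q^n_i(0)|
\]
tends to $0$ in probability.
\end{defi}

If we view configurations as piecewise constant functions, as in \cite{Via}, such a sequence has no tight subsequence in $C([0,1],L^1)$. This excludes convergence in law in any stronger topology.

\begin{theo}\label{thno}
Let $\nu>1$.
\begin{enumerate}
\item Assume \textbf{H1} or \textbf{H2}, and start from the dilated landmarks $\lambda x^n$. For all $\lambda>0$ outside a locally finite subset of $[0,\infty)$, the Brownian motions jump at time zero. If $\nu>2$, so do the geodesics with standard Gaussian initial velocity, and the solutions of $\nabla_{\dot q}\dot q=\dot B$ started at rest.
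\item Let $x^n\in M_n$ be \emph{any} configurations in a fixed ball whose empirical measures converge to a probability $\mu$. If $\mu$ has a density on $\R^d$, the Brownian motions started at $x^n$ jump at time zero. If $\supp\mu$ is not contained in a hyperplane, those started at $\lambda x^n$ jump at time zero for all small $\lambda>0$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) Take $p_0=0$ and $\gamma=0$ in \eqref{M2}. For $(\tau,\sigma)=(1,0)$, we obtain the standard Gaussian geodesic at time $tn^{-1/2}$. For $(\tau,\sigma)=(0,1)$, Brownian scaling gives the solution of $\nabla_{\dot q}\dot q=\dot B$ at time $tn^{-1/3}$. Since $W'(I,T)=\theta P_T-I$, equations \eqref{B} and \eqref{lim2} give, in these two cases,
\[
\bar u_t=2t\,\mc B(\id)+o(t)\qquad\text{and}\qquad\bar u_t=t^2\,\mc B(\id)+o(t^2).
\]
By Theorems \ref{thBM} and \ref{th2}, the three processes jump at time zero as soon as $\mc B(\id)$ does not vanish identically on the support of the landmark distribution.

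For the shape $\lambda S$, the value of this field at $\lambda y$ is $\lambda B_\lambda(y)$, where
\[
B_\lambda(y)=-\frac12\int_Sh(\lambda|x-y|)\,(I-\theta P_{\id}(x))(x-y)\,\mu(dx).
\]
By \eqref{h}, the function $\lambda\mapsto\int|B_\lambda|^2d\mu$ is analytic on $(0,\infty)$ and continuous at $0$. It remains to show that it is not zero at $0$.

The field $B_0$ is affine, with linear part $\frac12h(0)(I-\theta\bar P)$, where $\bar P=\int P_{\id}\,d\mu$. Suppose that it vanishes on $\supp\mu$. Almost every $x$ is a density point of $\supp\mu$ in $S$, so the linear part vanishes on $T_xS$. Integrating in $x$ gives $\bar P=\theta\bar P^2$. Taking traces, we get $m=\theta\tr\bar P^2\ge\theta m^2/d=\nu m$, which is impossible.

(2) Suppose that the Brownian motions started at $x^n$ do not jump at time zero, and take $t_n=1/n$. Along a subsequence and for some outcome, we then have \eqref{comp} with $t_*=1$, and $\phi_t=\id$ on $\supp\mu$. So $\beta_t=0$ on $\supp\mu$ for almost every $t$, and the empirical measures of $q^n(t/n)$ converge to $\mu$.

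Let $\xi_0\in C_c^\infty$ satisfy $\xi_0(x)=x$ near $\supp\mu$. There, the symbol of $A_{\xi_0}$ equals $2s-d=2\nu$. By \eqref{drift} and Proposition \ref{prarb}, for almost every $t$,
\begin{equation}\label{dil}
\la\beta_t,\xi_0\ra_V=\frac d2(1-\nu)\ne0,\qquad|\la\beta_t,\xi\ra_V|\le C\int|D\xi|\,d\mu\quad(\xi\in V),
\end{equation}
where $C$ depends only on $d$ and $\nu$. If $\mu$ has a density, then $D\beta_t=0$ $\mu$-almost everywhere. Taking $\xi=\beta_t$ gives $\beta_t=0$, which contradicts \eqref{dil}.

For the last assertion, apply the same argument to $\lambda x^n$, whose limit distribution we denote by $\mu_\lambda$. By \eqref{dil} and the Hahn--Banach theorem,
\[
\beta_t(y)=\int Q(x)\nabla k(x-y)\,\mu_\lambda(dx)
\]
for a matrix field with $|Q|\le C$ and $\int\tr Q\,d\mu_\lambda=d(1-\nu)/2$. As $\lambda\to0$, we have $D\beta_t=h(0)\int Q\,d\mu_\lambda+o(1)$ on the convex hull of $\supp\mu_\lambda$, uniformly over such fields $Q$. The matrix $\int Q\,d\mu_\lambda$ is bounded away from $0$. Fix affinely independent points $y_0,\dots,y_d$ of $\supp\mu$. For small $\lambda$, the field $\beta_t$ cannot vanish at all the points $\lambda y_j$, which is a contradiction.
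\end{proof}

\subsection{Domains and spheres}
For $m=d$ we have $P_\phi=I$. Theorem \ref{thBM} then says that the distribution $\mu_t$ of the landmarks at time $t/n$ follows the aggregation equation
\[
\partial_t\mu_t+\frac{\nu-1}{2}\,\dv\big(\mu_t\,\nabla k*\mu_t\big)=0 .
\]
The interaction is attractive, and its coefficient vanishes at $\nu=1$, the threshold of stochastic completeness found in \cite{HHS,HS}. For spheres, the attraction leads to collapse.

\begin{corr}
Let $d\ge2$ and $\nu>1$. Let $S$ be the sphere of radius $R_0$ centred at $0$ and $\mu$ its uniform probability, and assume \textbf{H1} or \textbf{H2}. For every $t>0$, the Brownian landmarks at time $t/n$ converge uniformly, in probability, to the points $(R_t/R_0)x_i$, where
\[
0<R_t\le R_0\exp\Big(-\frac{\nu-1}{2}\,h(2R_0)\,t\Big).
\]
\end{corr}

\begin{proof}
By uniqueness, $\phi_t$ commutes with the orthogonal group. So it acts on $S$ as a dilation, onto a sphere of radius $R=R_t$. Let $\zeta$ be the first coordinate of a uniform point of $\Sp^{d-1}$. Equation \eqref{intro} becomes
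\[
\dot R=\frac R2\,\E\Big[(1-\zeta)\,h\big(R\sqrt{2-2\zeta}\big)\,\big(1-\theta(1+\zeta)\big)\Big],\qquad\theta=\frac{d\nu}{d-1}.
\]
We regard $1-\zeta$ as a probability density. The second factor increases with $\zeta$ and the third decreases. The third has mean $1-\theta\,\E[1-\zeta^2]=1-\nu$. Chebyshev's association inequality gives $\dot R\le-\frac12(\nu-1)h(2R)R$. Hence $R$ decreases, and $h(2R)\ge h(2R_0)$.
\end{proof}

\section{Conclusion and open perspectives}\label{sconc}

For Sobolev kernels, a noise that is isotropic for the landmark metric puts almost all of its energy at the scale of the spacing between landmarks. Section \ref{sfreq} describes how this energy is distributed, and Sections \ref{sBM} and \ref{s2} compute the deterministic force that it exerts. This is the difference with the model of \cite{Via}, where the same normalization of the energy leaves a random limit. In practice, a Brownian motion on many landmarks has a systematic drift of order $n$, and formula \eqref{B} gives its leading term.

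Several questions are not settled here. Our proofs give no rate, so they do not say whether subtracting the explicit field $n\mc B$ from the drift leaves a random limit. The second-order result requires $\nu>2$, and we do not know whether the exceptional set in Theorem \ref{thno}(1) is always empty. For regular grids with $m\ge2$, the averaging in Lemma \ref{lmloc}(2) is not available, and we expect a limit that depends on the grid. Finally, the critical case $\nu=1$ and the Gaussian kernel are outside our method, because the bound on $A_\xi$ in Lemma \ref{lmA} is not available for them.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lmR}]
Let $g=\Lambda^su$. Up to the same constant factor, the Fourier transforms of $\mc N(u)$ and $\mc L_ug$ at $\omega$ are the integrals over $\zeta+\eta=\omega$ of
\begin{gather*}
\frac{\la\eta\ra^s}{\la\omega\ra^s}\Big[(\omega\cdot\hat u(\zeta))\,\hat g(\eta)+\zeta\,(\hat u(\zeta)\cdot\hat g(\eta))\Big],\\
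(\omega\cdot\hat u(\zeta))\,\hat g(\eta)+\zeta\,(\hat u(\zeta)\cdot\hat g(\eta))-s\,\frac{(\zeta\cdot\eta)(\eta\cdot\hat u(\zeta))}{\la\eta\ra^2}\,\hat g(\eta).
\end{gather*}
The dot product here is bilinear.

In the region $|\zeta|\le\la\eta\ra/2$, the weights $\la\omega\ra$ and $\la\eta\ra$ are comparable, and
\[
\frac{\la\eta\ra^s}{\la\omega\ra^s}=1-s\,\frac{\zeta\cdot\eta}{\la\eta\ra^2}+O\Big(\frac{|\zeta|^2}{\la\eta\ra^2}\Big).
\]
So the two integrands differ by at most $C\la\omega\ra^{-1}|\zeta|^2|\hat u(\zeta)||\hat g(\eta)|$.

In the region $|\zeta|>\la\eta\ra/2$, we have $\la\omega\ra\le C|\zeta|$, so the second integrand obeys this bound by itself. With $\varrho=\la\eta\ra^s/\la\zeta\ra^s\le C$, the first integrand is
\[
\la\omega\ra^{-s}\Big[\varrho\,(\omega\cdot\hat g(\zeta))\,\hat g(\eta)+\varrho\,\zeta\,(\hat g(\zeta)\cdot\hat g(\eta))\Big].
\]
Its first term is at most $C\la\omega\ra^{1-s}|\hat g(\zeta)||\hat g(\eta)|$. The same holds for its second term where $|\eta|\le\la\zeta\ra/2$, since there $|\zeta|\le2\la\omega\ra$. The remaining region is symmetric in $\zeta$ and $\eta$. There we may replace $\varrho\zeta$ by
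\[
\tfrac12(\varrho\zeta+\varrho^{-1}\eta)=\tfrac12\varrho\,\omega+\tfrac12(\varrho^{-1}-\varrho)\,\eta .
\]
This is $O(|\omega|)$, because $|\la\eta\ra-\la\zeta\ra|\le|\omega|$ and the two weights are comparable.

Altogether, the Fourier transform of $\mc N(u)-\mc L_ug$, multiplied by $\la\omega\ra$, is bounded by
\[
C\,\big((\la\cdot\ra^2|\hat u|)*|\hat g|\big)(\omega)+C\la\omega\ra^{2-s}\|g\|^2 .
\]
Since $s-2>d/2$, both terms have $L^2$ norm at most $C\|u\|_V^2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHS} A. Arnaudon, D. D. Holm and S. Sommer. A geometric framework for stochastic shape analysis. \emph{Found. Comput. Math.} 19 (2019).
\bibitem{Daf} C. M. Dafermos. The second law of thermodynamics and stability. \emph{Arch. Rational Mech. Anal.} 70 (1979).
\bibitem{Ger} P. G\'erard. Microlocal defect measures. \emph{Comm. Partial Differential Equations} 16 (1991).
\bibitem{HHS} K. Habermann, P. Harms and S. Sommer. Long-time existence of Brownian motion on configurations of two landmarks. arXiv:2304.14218.
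\bibitem{HNS} K. Habermann, M. Nishino and S. Sommer. Stochastic completeness for landmark shape spaces with induced metrics. arXiv:2609.39845.
\bibitem{HS} K. Habermann and S. Sommer. Stochastic completeness for landmark space. arXiv:2606.02570.
\bibitem{JS} H. O. Jacobs and S. Sommer. Higher-order spatial accuracy in diffeomorphic image registration. \emph{Geom. Imaging Comput.} 1 (2014).
\bibitem{Jor} E. J{\o}rgensen. Construction of the Brownian motion and the Ornstein--Uhlenbeck process in a Riemannian manifold on basis of the Gangolli--McKean injection scheme. \emph{Z. Wahrsch. Verw. Gebiete} 44 (1978).
\bibitem{JM} S. Joshi and M. I. Miller. Landmark matching via large deformation diffeomorphisms. \emph{IEEE Trans. Image Process.} 9 (2000).
\bibitem{KP} T. Kato and G. Ponce. Commutator estimates and the Euler and Navier--Stokes equations. \emph{Comm. Pure Appl. Math.} 41 (1988).
\bibitem{Kun} H. Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.
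\bibitem{Lan} H. J. Landau. Necessary density conditions for sampling and interpolation of certain entire functions. \emph{Acta Math.} 117 (1967).
\bibitem{MS} S. Marsland and T. Shardlow. Langevin equations for landmark image registration with uncertainty. \emph{SIAM J. Imaging Sci.} 10 (2017).
\bibitem{McD} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, Cambridge University Press, 1989.
\bibitem{MMM} M. Micheli, P. W. Michor and D. Mumford. Sectional curvature in terms of the cometric, with applications to the Riemannian manifolds of landmarks. \emph{SIAM J. Imaging Sci.} 5 (2012).
\bibitem{NHP} L. Noakes, G. Heinzinger and B. Paden. Cubic splines on curved spaces. \emph{IMA J. Math. Control Inform.} 6 (1989).
\bibitem{SAKJ} S. Sommer, A. Arnaudon, L. K\"uhnel and S. Joshi. Bridge simulation and metric estimation on landmark manifolds. arXiv:1705.10943.
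\bibitem{SYB} S. Sommer, G. Yang and E. L. Baker. Stochastics of shapes and Kunita flows. arXiv:2512.11676.
\bibitem{Ste} M. L. Stein. The screening effect in kriging. \emph{Ann. Statist.} 30 (2002).
\bibitem{TaV} R. Tahraoui and F.-X. Vialard. Riemannian cubics on the group of diffeomorphisms and the Fisher--Rao metric. arXiv:1606.04230.
\bibitem{Tar} L. Tartar. H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990).
\bibitem{TV} A. Trouv\'e and F.-X. Vialard. Shape splines and stochastic shape evolutions: a second order point of view. \emph{Quart. Appl. Math.} 70 (2012).
\bibitem{VMYT} M. Vaillant, M. I. Miller, L. Younes and A. Trouv\'e. Statistics on diffeomorphisms via tangent space representations. \emph{NeuroImage} 23 (2004).
\bibitem{Via} F.-X. Vialard. Extension to infinite dimensions of a stochastic second-order model associated with the shape splines. arXiv:1003.3957.
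\bibitem{You} L. Younes. \emph{Shapes and Diffeomorphisms}. Springer, 2010.
\end{thebibliography}
\end{document}
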